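# Strict separation and optimal control for nonviscous fractional Cahn–Hilliard systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonviscous Cahn–Hilliard system with logarithmic potential in which the two Laplacians are replaced by spectral powers $(-\Delta)^s$ and $(-\Delta)^\sigma$ with Neumann boundary conditions. Separation from the pure phases has been known for such systems only when $s=1$, in the plane. We prove it in every dimension, for all $s\in(0,1)$ and $0<\sigma\le 1-s+\varepsilon_0$, where $\varepsilon_0>0$ depends only on the domain and on $s$. This range includes equations of order greater than two, whose principal part has no maximum principle. Separation is instantaneous, needs no smallness of the data, and comes with a bound that is uniform in the deep quench limit. Consequently, the global boundedness condition postulated in the control theory of these systems holds without viscosity. We deduce convergence to a single equilibrium, analyticity of the control-to-state map, and pointwise first-order optimality conditions.

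## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded smooth domain, let $T>0$, and put $Q:=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H:=L^2(\Omega)$, and $L$ for the operator $-\Delta$ with zero Neumann boundary condition. Consider the following problem.

**(CP)** Minimize
$$
\mathcal J(y,u):=\frac{\alpha_1}2\|y(T)-y_\Omega\|^2+\frac{\alpha_2}2\int_0^T\|y-y_Q\|^2\,dt+\frac{\alpha_3}2\int_0^T\|u\|^2\,dt
$$
over $\mathcal U_{\rm ad}:=\{u\in L^\infty(Q):|u|\le\rho_1\}$, subject to the state system
$$
\partial_ty+L^s\mu=u,\qquad L^\sigma y+f'(y)=\mu,\qquad y(0)=y_0. \tag{1.1}
$$

Here $y$ is the order parameter, $\mu$ is the chemical potential, and $f$ is the Flory–Huggins potential
$$
f(v):=\theta\big((1+v)\ln(1+v)+(1-v)\ln(1-v)\big)-\frac\kappa2v^2 .
$$
With $a:=s+\sigma$, elimination of $\mu$ gives
$$
\partial_ty+L^ay+L^sf'(y)=u. \tag{1.2}
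$$

This is the nonviscous case, with $A=B=L$, of the system introduced by Colli, Gilardi and Sprekels [5]. Their exponents $2r$ and $2\sigma$ are our $s$ and $\sigma$. A control $\tilde u$ acting in their chemical potential corresponds to $u=L^s\tilde u$.

The control theory developed in [6] rests on a hypothesis called (GB): all states must take their values in a fixed compact subset of $(-1,1)$. For the logarithmic potential, [6] verifies it only with positive viscosity, $\sigma=1$, and an embedding condition on $A$. Its restrictiveness is discussed in [7]. Without viscosity, (GB) amounts to the *strict separation property*, a central regularity question for Cahn–Hilliard equations.

We recall what is known. For $s=\sigma=1$, separation holds when $d\le2$ [16]. When $d=3$ it holds for large times [2], and this gap is why [4] treats logarithmic control problems only in the plane. For nonlocal energies with integrable kernels, which formally have $\sigma=0$, Poiatti [17] proved separation in three dimensions; see also [13]. Singular kernels were studied in [1], and separation for $s=1$, $0<\sigma<1$, $d=2$ is proved in [11, 12].

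The closest work is that of Bonfoh, Grasselli and Schimperna [3]. They treat (1.1) with $u=0$ and $s,\sigma\in(0,1)$, in a weakly regularizing regime $a\le1$ and a strongly regularizing regime $a\ge1$. They record that separation is known only for $s=1$, $d=2$, and they leave convergence to equilibrium open.

Our main result, Theorem 3.1, states that for $s\in(0,1)$ and $a\le1+\varepsilon_0(\Omega,s)$, every weak solution satisfies
$$
1-|y(x,t)|\ \ge\ \exp\Big(-\frac K\theta\big(1+t^{-\sigma/a}\big)\Big)\qquad(t>0).
$$
This holds in every dimension and covers the whole first regime of [3] and an open part of the second. The number $\varepsilon_0$ does not depend on the data or on $\theta$ and $\kappa$. It is small, however: we do not reach the classical case $s=\sigma=1$, nor the edges $s=1$ and $\sigma=1$.

For $a\le1$ the proof is a truncation argument. It exploits the gain that a nonlocal operator gives at an extremum, a device familiar from, e.g., [8].

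The main difficulty is the case $a>1$. Suppose that $y$ reaches a new minimum near $-1$ at a point $x_0$, and let $\zeta$ and $G$ be the increments of $y$ and $f'(y)$ over their values there. The term $L^sf'(y)$ pushes the minimum up, through the kernel $|x-x_0|^{-d-2s}$ acting on $G$. The term $L^ay$ pulls it down, through the kernel $(a-1)|x-x_0|^{-d-2a}$ acting on $\zeta$. Since $G$ is only logarithmic in $\zeta$, these effects are not comparable a priori. We show that the equation itself forces $\zeta\le C|x-x_0|^{2\sigma}G$ outside a small core, with $C$ *independent of the amplitude of the solution*. A signed backward test function then handles the core.

Section 2 contains kernel estimates. Section 3 proves the separation theorem and its consequences for the long-time behavior. Sections 4 and 5 deal with (CP).

## 2 Fractional powers and kernel estimates

Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $L$, with orthonormal eigenfunctions $e_j$. Put $V_\gamma:=D(L^{\gamma/2})$ and $V_{-\gamma}:=V_\gamma^*$. We denote the kernels of $P_r:=e^{-rL}$ and $S(\tau):=e^{-\tau L^a}$ by $p_r$ and $k_\tau$. In this section $c,C>0$ depend only on $\Omega$ and on compact ranges for the exponents.

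Let $\Sigma:=\{z\in\mathbb C:|\arg z|\le\pi/3\}$. We use the classical Gaussian bounds (see [14] for real times and [9, Ch. 3] for the passage to complex times):
$$
p_r(x,x')\ge c\,r^{-d/2}e^{-C|x-x'|^2/r},\qquad |p_z(x,x')|\le C(1+|z|^{-d/2})\,e^{-c|x-x'|^2/|z|}, \tag{2.1}
$$
for $r>0$ and $z\in\Sigma\setminus\{0\}$. By Cauchy's estimate, $r|\partial_rp_r|$ obeys the same upper bound.

In particular, $L$ is sectorial on $C(\overline\Omega)$ with angle at most $\pi/6$. Hence, for $0<a\le5/4$, $S$ is a bounded analytic $C_0$-semigroup on this space [15, Ch. 3], and
$$
\|L^\gamma S(\tau)v\|_\infty\le C\tau^{-\gamma/a}\|v\|_\infty\qquad(\gamma\ge0). \tag{2.2}
$$
The operators $L^\gamma S(\tau)$ have continuous kernels, so (2.2) also holds for $v\in L^\infty(\Omega)$.

For $\gamma>0$ and $0<R\le2$, set
$$
\Phi_R^\gamma(x,x'):=R^\gamma\big(R+|x-x'|^2\big)^{-d/2-\gamma}.
$$
Its integral in $x'$ is at most $C$. Integrating (2.1) gives
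$$
c\,\Phi_R^\gamma\le R^\gamma\int_R^\infty p_r\,r^{-1-\gamma}\,dr\le C\,\Phi_R^\gamma. \tag{2.3}
$$

For $0<\gamma<1$, Bochner's formula reads
$$
L^\gamma=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty(I-P_h)\,h^{-1-\gamma}\,dh .
$$
It yields a symmetric kernel $j_\gamma\ge c>0$ such that
$$
\mathcal E_\gamma(v,w):=(L^{\gamma/2}v,L^{\gamma/2}w)=\frac12\iint j_\gamma(x,x')\,(v(x)-v(x'))(w(x)-w(x'))\,dx\,dx'. \tag{2.4}
$$
In particular, composition with a Lipschitz function is bounded on $V_\gamma$ for $0\le\gamma\le1$.

The next lemma is of a standard type; compare [10].

**Lemma 2.1.** *Let $m$ be continuous on $\Sigma$ and holomorphic inside. Suppose that $|m(\lambda)|\le|R\lambda|^\gamma e^{-b|R\lambda|}$ for some $R\in(0,1]$ and $\gamma,b>0$. Then the kernel of $m(L)$ is bounded in modulus by $C\Phi_R^\gamma$, where $C$ is locally uniform in $\gamma$ and $b$.*

*Proof.* Represent $m(\lambda)e^{bR\lambda/2}$, for $\lambda\ge0$, by Cauchy's integral over $\partial\Sigma$. For $\arg\xi=\pm\pi/3$ insert
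$$
(\lambda-\xi)^{-1}=\int e^{z\xi}e^{-z\lambda}\,dz,
$$
with the integral taken along the ray $\arg z=\pm\pi/3$. On this ray $\operatorname{Re}(z\xi)=-|z||\xi|/2$. We obtain
$$
m(L)=\int_{\partial\Sigma}n(z)\,P_{z+bR/2}\,dz,\qquad |n(z)|\le CR^\gamma(R+|z|)^{-1-\gamma}.
$$
The point $z+bR/2$ lies in $\Sigma$ and has modulus comparable to $R+|z|$. The claim follows by integrating the upper bound in (2.1). ∎

Since $L^\gamma p_r=P_{r-1}L^\gamma p_1$ for $r\ge1$, the lemma gives
$$
|L^\gamma p_r(x,x')|\le C\big(\min\{r,1\}+|x-x'|^2\big)^{-d/2-\gamma}\qquad(r>0). \tag{2.5}
$$

For $a>1$ the kernel $k_\tau$ changes sign. We need the exact decay rate of its negative part.

**Lemma 2.2.** *Let $0<s<1$ and $a=1+\varepsilon$ with $0<\varepsilon\le1/4$. Let $0<\tau\le1$ and $R:=\tau^{1/a}$. Then*
$$
|k_\tau-p_R|\le C\varepsilon\,\Phi_R^a. \tag{2.6}
$$
*If $\varepsilon$ is small enough in terms of $\Omega$ and $s$, then also*
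$$
L^sk_\tau\le R^{-s}\big(Cp_R-c\,\Phi_R^s\big). \tag{2.7}
$$

*Proof.* Write $\nu=R\lambda$. On $\Sigma$ we have
$$
|\nu^a-\nu|\le C\varepsilon(|\nu|^{3/4}+|\nu|^{3/2}),\qquad \operatorname{Re}\nu^a\ge c(|\nu|-1).
$$
Taylor's formula therefore gives, for some absolute $b>0$,
$$
|e^{-\nu^a}-e^{-\nu}|\le C\varepsilon e^{-b|\nu|},\qquad |e^{-\nu^a}-e^{-\nu}+(\nu^a-\nu)e^{-\nu}|\le C\varepsilon|\nu|^ae^{-b|\nu|}. \tag{2.8}
$$
By Lemma 2.1, (2.6) will follow once we bound the kernel associated with $(\nu^a-\nu)e^{-\nu}$.

Put $c_a:=a/\Gamma(2-a)=1+O(\varepsilon)$. Then $\nu^a=c_a\varepsilon\int_0^\infty(e^{-h\nu}-1+h\nu)h^{-1-a}dh$. Splitting this integral at $h=1$, we find
$$
\begin{aligned}
(\nu^a-\nu)e^{-\nu}={}&\Big((c_a-1)\nu-\frac{c_a\varepsilon}a\Big)e^{-\nu}+c_a\varepsilon\,e^{-\nu}\int_0^1\frac{e^{-h\nu}-1+h\nu}{h^{1+a}}\,dh\\
&+c_a\varepsilon\int_1^\infty\frac{e^{-(1+h)\nu}}{h^{1+a}}\,dh .
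\end{aligned}
$$
The kernel of the first term is bounded by $C\varepsilon$ times a Gaussian at scale $R$. The second term has modulus at most $C\varepsilon|\nu|^2e^{-|\nu|/2}$, so Lemma 2.1 applies. The third is controlled by (2.3). This proves (2.6).

Next, split Bochner's formula for $L^sp_R$ at $h=R$. Using the bound on $\partial_rp_r$ for $h\le R$, and (2.3) for $h\ge R$, we get
$$
L^sp_R\le R^{-s}\big(CR^{-d/2}e^{-c|x-x'|^2/R}-c\,\Phi_R^s\big).
$$
Where $|x-x'|^2/R$ is large, the Gaussian is absorbed by half of the last term. Elsewhere it is at most $Cp_R$, by (2.1). Finally, (2.8) and Lemma 2.1 give $|L^sk_\tau-L^sp_R|\le C\varepsilon R^{-s}\Phi_R^s$, and (2.7) follows. ∎

## 3 Assumptions and separation for the state system

We make the following assumptions.

**(A1)** $0<s<1$, $\sigma>0$, and $a=s+\sigma\le1+\varepsilon_0$, with $\varepsilon_0$ as in Theorem 3.1.

**(A2)** $0<\theta\le1$ and $\kappa\ge0$.

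**(A3)** $|y_0|\le1$ a.e. in $\Omega$, $\|u\|_{L^\infty(Q)}\le\rho$, and $\big|\operatorname{mean}y_0+\int_0^t\operatorname{mean}u\,dt'\big|\le m_0<1$ for $0\le t\le T$.

A *weak solution* is a weakly continuous map $y:[0,T]\to H$ with the following properties: $y(0)=y_0$; $|y|<1$ a.e. in $Q$; $f'(y)\in L^2(t_1,T;H)$ for every $t_1>0$; and
$$
\frac d{dt}(y,e_j)+\lambda_j^a(y,e_j)+\lambda_j^s(f'(y),e_j)=(u,e_j)\quad\text{in }\mathcal D'(0,T),\quad j\ge0.
$$
The solutions in [3, Thms. 2.2 and 2.9] belong to this class.

**Theorem 3.1.** *For every $s\in(0,1)$ there is $\varepsilon_0>0$, depending only on $\Omega$ and $s$ and locally uniform in $s$, such that the following holds. Under (A1)–(A3), system (1.1) has a unique weak solution. It is continuous on $\overline\Omega\times(0,T]$ and satisfies there*
$$
\theta\,\Big|\ln\frac{1+y(x,t)}{1-y(x,t)}\Big|\le K\big(1+t^{-\sigma/a}\big). \tag{3.1}
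$$
*The constant $K$ depends only on $\Omega,s,\sigma,\kappa,\rho$ and $m_0$. In particular, it does not depend on $\theta$ or $T$.*

*Proof.* We require from the start that $\varepsilon_0\le\min\{1/4,s/2\}$, and proceed in six steps.

**Step 1. Uniqueness, and reduction to continuous data.** Let $z=y_1-y_2$ be the difference of two weak solutions with the same control and the same initial mean. Then $z$ has mean zero. Multiply the equation for the $j$-th mode by $\lambda_j^{-s}(z,e_j)$ and sum over $j\ge1$. Since $f''\ge-\kappa$, we obtain, in time-integrated form,
$$
\frac12\frac d{dt}\|L^{-s/2}z\|^2+\|L^{\sigma/2}z\|^2\le\kappa\|z\|^2\le\frac12\|L^{\sigma/2}z\|^2+C\|L^{-s/2}z\|^2 .
$$
Gronwall's lemma gives
$$
\|z\|_{C([0,T];V_{-s})}+\|z\|_{L^2(Q)}\le C_T\|z(0)\|, \tag{3.2}
$$
and uniqueness follows.

Suppose now that $y_0\in C(\overline\Omega)$ and $\|y_0\|_\infty<1$. Since $s<a$, (2.2) and the contraction principle give a local continuous solution, with $|y|<1$, of
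$$
y(t)=S(t)y_0-\int_0^tL^sS(t-t')f'(y(t'))\,dt'+\int_0^tS(t-t')u(t')\,dt'. \tag{3.3}
$$
If this solution stays away from $\pm1$ on $[0,T^*)$, then (3.3) extends it continuously to $T^*$, and it can be restarted. Hence, if we prove (3.1) on the interval of existence, the solution is global.

For general $y_0$ with mean $m$, use the data $m+(1-\frac1n)(P_{1/n}y_0-m)$. By (3.2) the corresponding solutions converge, and by (3.1) the limit is a weak solution that satisfies (3.1). Duhamel's formula from a positive time shows that it is continuous for $t>0$.

It thus remains to prove (3.1) for a local solution of (3.3).

**Step 2. The barrier.** Put
$$
\Lambda(t):=K(1+t^{-\sigma/a}),\qquad \delta(t):=\frac2{1+e^{\Lambda(t)/\theta}} .
$$
Then (3.1) means $|y|\le1-\delta(t)$. This holds strictly for small $t$, because $\delta(0+)=0$.

We have $|\Lambda'|\le\Lambda/t$. With $\omega:=\Lambda/\theta\ge K\ge1$, it follows that $0\le\delta'\le2e^{-\omega}\omega^{1+a/\sigma}$. We may therefore take $K\ge\max\{10,4\kappa,\rho+1\}$ so large that
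$$
\delta\le\frac{1-m_0}2,\qquad \delta'\le1 .
$$

Define
$$
\zeta:=y+1-\delta(t),\qquad G:=f'(y)-f'(-1+\delta(t)),\qquad F:=u-\delta'(t).
$$
Constants lie in the kernel of $L$, so
$$
\partial_t\zeta+L^a\zeta+L^sG=F,\qquad |F|\le\rho+1,\qquad \operatorname{mean}\zeta\ge\frac{1-m_0}2 . \tag{3.4}
$$

Explicitly,
$$
G=\theta\ln\Big(1+\frac\zeta\delta\Big)+\theta\ln\Big(1+\frac\zeta{1-y}\Big)-\kappa\zeta .
$$
For $0\le\zeta\le2$, concavity gives
$$
\theta\ln(1+\zeta/\delta)\ge\frac\zeta2\,\theta\ln(1+2/\delta)\ge\frac{\Lambda\zeta}2\ge2\kappa\zeta .
$$
Consequently,
$$
G\ge\frac\theta2\ln\Big(1+\frac\zeta\delta\Big)\ge\frac{\Lambda\zeta}4\qquad\text{where }\zeta\ge0, \tag{3.5}
$$
$$
G\le\min\Big\{2\theta\ln\Big(1+\frac\zeta\delta\Big),\,2\Lambda\Big\}\qquad\text{where }|y|\le1-\delta. \tag{3.6}
$$
Moreover, $f''\ge\theta/\delta-\kappa\ge\Lambda/2-\kappa>0$ on $(-1,-1+\delta]$.

The problem is invariant under $(y,u)\mapsto(-y,-u)$, so it is enough to work near the phase $-1$.

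**Step 3. The case $a\le1$.** On a compact interval of existence we may replace $f'$ by a globally Lipschitz function. Then $\mathcal E_s(f'(y),f'(y))\le C\mathcal E_s(y,y)$ by (2.4). Since $s<a$, the Galerkin method gives a solution in $L^2(V_a)\cap H^1(V_{-a})$. It coincides with $y$, because solutions of (3.3) are unique in $C([0,t];H)$.

We may thus test (3.4) by $-\zeta^-$, where $\zeta^-:=\max\{-\zeta,0\}$:
$$
\frac12\frac d{dt}\|\zeta^-\|^2=\mathcal E_a(\zeta,\zeta^-)-\mathcal E_s(G^-,\zeta^-)+\mathcal E_s(G^+,\zeta^-)-(F,\zeta^-).
$$
The first term is nonpositive because $a\le1$. The second is nonpositive because $G^-$ and $\zeta^-$ are both nonincreasing functions of $y$. Since $G^+\zeta^-=0$, formulas (2.4), (3.5) and (3.4) give
$$
\mathcal E_s(G^+,\zeta^-)\le-c\int_\Omega G^+\int_\Omega\zeta^-\le-cK(1-m_0)\int_\Omega\zeta^- .
$$
For large $K$ this absorbs the last term. Hence $\zeta^-\equiv0$, which proves (3.1) in this case.

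**Step 4. The case $a>1$: two scales.** Let $\varepsilon:=a-1\in(0,\varepsilon_0]$, so that $1-s<\sigma\le1-s/2$. *In Steps 4–6 the constants $c,C$ depend only on $\Omega$ and $s$, locally uniformly in $s$.* They do not depend on $\varepsilon$, $K$, $\theta$ or the solution.

Suppose that the barrier is reached, for the first time at $t_0>0$. By symmetry we may assume that
$$
|y|\le1-\delta(t)\quad\text{for }t\le t_0,\qquad \zeta(x_0,t_0)=0\quad\text{for some }x_0\in\overline\Omega .
$$
Set $\Lambda_0:=\Lambda(t_0)$ and $\delta_0:=\delta(t_0)$, and define
$$
r_*:=(\delta_0/\theta)^{1/\sigma},\qquad r_1:=\Lambda_0^{-1/\sigma},\qquad W(r):=\theta\ln\big(2+(r/r_*)^\sigma\big).
$$
The definition of $\Lambda$ gives
$$
r_1\le\frac1{10},\qquad r_1^a\le\frac{\min\{1,t_0\}}K,\qquad r_1^a\|F\|_\infty\le1. \tag{3.7}
$$
With $\omega=\Lambda_0/\theta\ge10$ we have $(r_1/r_*)^\sigma=(1+e^\omega)/(2\omega)\ge e^{\omega/2}$. Hence $r_*<r_1$ and $W(r_1)\ge\Lambda_0/2$.

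Put $\eta:=s/4$. Since $W$ grows logarithmically,
$$
W(r')\le C(r'/r)^\eta\,W(r)\qquad(0<r\le r'). \tag{3.8}
$$
Taking $r'=r_1$, we get
$$
\Lambda_0(r/r_1)^\eta\le CW(r),\qquad\text{that is,}\qquad (r/r_1)^{\sigma+\eta}\le Cr^\sigma W(r)\qquad(r\le r_1). \tag{3.9}
$$

Let $t_1:=t_0-2r_1^a\ge t_0/2$. On $[t_1,t_0]$ we have $\Lambda\le2\Lambda_0$ and $|\Lambda'|\le4\Lambda_0/t_0\le\Lambda_0r_1^{-a}$. So, for $r\le r_1$ and $t_0-r^a\le t\le t_0$,
$$
0\le\theta\ln\frac{\delta_0}{\delta(t)}\le\Lambda(t)-\Lambda_0\le\Lambda_0(r/r_1)^a\le CW(r). \tag{3.10}
$$

**Step 5. An estimate independent of the amplitude.** Write $\hat r(x):=r_*+|x-x_0|^2$. We claim that
$$
c\,\hat r^{-\sigma}\zeta\le G\le Cr_*^{-\sigma}\zeta\qquad\text{on }\overline\Omega\times[t_0-r_*^a,t_0]. \tag{3.11}
$$
The upper bound follows from (3.6) and from (3.10) with $r=r_*$, which gives $\delta(t)\ge c\delta_0$.

For the lower bound, let $M\ge1$ be the smallest number such that
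$$
G(x,t)\le M\,W\big(\hat r(x)+(t_0-t)^{1/a}\big)\qquad\text{on }\overline\Omega\times[t_1,t_0].
$$
It is finite because $G$ is bounded. We shall bound $\zeta$ linearly in $M$, and then $M$ logarithmically in $\zeta$.

Fix $r\in[r_*,r_1]$ and put
$$
Z_r:=\{(x,t):|x-x_0|^2\le r,\ t_0-r^a\le t\le t_0\}.
$$
Let $(x,t)\in Z_r$, $0<h\le r$ and $0\le\tau\le t-t_1$. Then $R:=h+\tau^{1/a}\le3r_1<1$. By (3.8),
$$
G(x',t-\tau)\le CMW(r)\Big(\frac{R+|x-x'|^2}h\Big)^\eta\qquad(x'\in\Omega). \tag{3.12}
$$

For $q\in\{1,a\}$ let $\mathcal T:=(hL)^qP_h$. On $\Sigma$ we have $\operatorname{Re}(h\lambda+\tau\lambda^a)\ge c(R|\lambda|-1)$. By Lemma 2.1, the kernels of $\mathcal TS(\tau)$ and $\mathcal TL^sS(\tau)$ are therefore bounded by
$$
C(h/R)^q\,\Phi_R^q\qquad\text{and}\qquad C(h/R)^qR^{-s}\,\Phi_R^{q+s},
$$
respectively. We apply $\mathcal T$ to Duhamel's formula for (3.4), starting at $t_1$.

- By (3.12), the term containing $G$ is at most
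$$
CMW(r)\int_0^\infty(h/R)^{q-\eta}R^{-s}\,d\tau\le CMW(r)\,h^\sigma .
$$
The integral converges because $q+s-\eta-a\ge s/4$.

- Since $0\le\zeta\le2$ and $t-t_1\ge r_1^a$, the initial term is at most $Ch/r_1$.

- By (3.7), the term containing $F$ is at most
$$
C\|F\|_\infty\int_0^{2r_1^a}(h/R)^{1-\eta}\,d\tau\le C(h/r_1)^{1-\eta}.
$$

Since $1-\eta\ge\sigma+\eta$, (3.9) bounds the last two contributions by $Ch^\sigma W(h)\le Ch^\sigma W(r)$. Thus
$$
|(hL)^qP_h\zeta|\le CMh^\sigma W(r)\qquad\text{on }Z_r,\quad 0<h\le r,\quad q\in\{1,a\}. \tag{3.13}
$$

Put $B:=Mr^\sigma W(r)$. Integrating $\partial_hP_h=-LP_h$ and using (3.13) with $q=1$, we obtain
$$
|P_h\zeta-\zeta|\le CB\qquad\text{on }Z_r,\quad 0<h\le r. \tag{3.14}
$$
In particular, $P_r\zeta(x_0,t_0)\le CB$.

Next,
$$
\partial_tP_r\zeta=-L^aP_r\zeta-L^sP_rG+P_rF,
$$
and on $Z_r$ each term on the right has modulus at most $Cr^{-a}B$. For the first term use (3.13). For the second use (2.5), and (3.12) with $\tau=0$ and $h=r$. For the third use (3.7) and (3.9). Hence
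$$
P_r\zeta(x_0,t)\le CB\qquad(t_0-r^a\le t\le t_0).
$$

By (2.1), there is $c_0\in(0,1)$ such that $p_{c_0r}(x,\cdot)\le Cp_r(x_0,\cdot)$ whenever $|x-x_0|^2\le r$. Since $\zeta\ge0$, (3.14) gives
$$
\zeta(x,t)\le P_{c_0r}\zeta(x,t)+CB\le CP_r\zeta(x_0,t)+CB\le CB\qquad\text{on }Z_r .
$$
In terms of $X:=(r/r_*)^\sigma\ge1$, this reads
$$
\zeta/\delta_0\le CMX\ln(2+X)\qquad\text{on }Z_r. \tag{3.15}
$$

Now take any $(x,t)\in\overline\Omega\times[t_1,t_0]$ and let $r:=\hat r(x)+(t_0-t)^{1/a}$. If $r\ge r_1$, then $G\le4\Lambda_0\le8W(r)$. If $r\le r_1$, then $(x,t)\in Z_r$, and (3.6), (3.10) and (3.15) yield
$$
G\le2\theta\ln\big(1+CMX\ln(2+X)\big)+CW(r)\le C(1+\ln M)\,W(r).
$$
Therefore $M\le C(1+\ln M)$, and so $M\le C$.

We can now prove the lower bound in (3.11). If $\hat r\ge r_1$, then (3.5) gives
$$
G\ge\frac{\Lambda_0\zeta}4\ge\frac14\,\hat r^{-\sigma}\zeta .
$$
If $\hat r\le r_1$, then (3.15) with $r=\hat r$ gives $\zeta/\delta_0\le X_1:=C_1X\ln(2+X)$, where we may take $C_1\ge2$. Then $1+X_1\ge2+X$. By (3.5), the inequality $\delta\le\delta_0$, and concavity,
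$$
G\ge\frac\theta2\cdot\frac\zeta{\delta_0}\cdot\frac{\ln(1+X_1)}{X_1}\ge\frac{\theta\zeta}{2C_1\delta_0X}=\frac{\hat r^{-\sigma}\zeta}{2C_1}.
$$
This proves (3.11).

**Step 6. The barrier cannot be reached.** Let $\tau_*:=r_*^a$, $0<\tau\le\tau_*$ and $R:=\tau^{1/a}\le r_*$. In this step, kernels are evaluated at $(x_0,\cdot)$, and $\zeta,G,F$ at time $t_0-\tau$. With $N>0$ to be chosen, define
$$
\chi(\tau):=\exp\Big(-\frac{Na}\sigma\Big(\frac\tau{\tau_*}\Big)^{\sigma/a}\Big),\qquad J(\tau):=\chi\int_\Omega k_\tau\zeta,\qquad D(\tau):=\int_\Omega\hat r^{-d/2-s}G .
$$
Then $\chi'=-NR^{-s}r_*^{-\sigma}\chi$ and $J(0+)=\zeta(x_0,t_0)=0$. By (3.4),
$$
J'=\chi'\int_\Omega k_\tau\zeta+\chi\int_\Omega(L^sk_\tau)\,G-\chi\int_\Omega k_\tau F .
$$
Since $\zeta,G\ge0$, Lemma 2.2 gives
$$
J'\le\chi R^{-s}\int_\Omega\Big(p_R\big(CG-Nr_*^{-\sigma}\zeta\big)+CN\varepsilon\,r_*^{-\sigma}\Phi_R^a\,\zeta-c\,\Phi_R^s\,G\Big)+C\|F\|_\infty .
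$$

By the upper bound in (3.11), we can fix $N=N(\Omega,s)$ so that the first summand is nonpositive. Then $c\le\chi\le1$. By the lower bound in (3.11), and because $R\le r_*$,
$$
r_*^{-\sigma}\Phi_R^a\,\zeta\le C\Big(\frac{R\,(r_*+|x-x_0|^2)}{r_*\,(R+|x-x_0|^2)}\Big)^\sigma\Phi_R^s\,G\le C\,\Phi_R^s\,G .
$$
So, for small $\varepsilon_0$, the second summand is absorbed by half of the third. Since $R^{-s}\Phi_R^s\ge\hat r^{-d/2-s}$, we arrive at
$$
J(\tau_*)\le-c\int_0^{\tau_*}D\,d\tau+C\tau_*\|F\|_\infty. \tag{3.16}
$$

The kernel $k_{\tau_*}$ is not positive, so we still need a lower bound for $J(\tau_*)$. Put
$$
\phi:=r_*^a\int_{r_*}^\infty p_r\,r^{-1-a}\,dr,\qquad I(\tau):=\int_\Omega\phi\,\zeta .
$$
By (2.3), $\phi$ is comparable to $\Phi_{r_*}^a=\tau_*\hat r^{-d/2-a}$. Hence (2.6) gives
$$
J(\tau_*)\ge-C\varepsilon\,I(\tau_*).
$$
By (2.5), $|L^\gamma\phi|\le C\hat r^{-d/2-\gamma}$ for $\gamma\in\{s,a\}$. Using (3.11) and (3.4), we obtain
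$$
I\le C\tau_*D,\qquad I'=\int_\Omega\big((L^a\phi)\,\zeta+(L^s\phi)\,G-\phi F\big)\le CD+C\|F\|_\infty .
$$
Integrate the second inequality from $\tau$ to $\tau_*$ and average over $\tau\in(0,\tau_*)$. This yields
$$
I(\tau_*)\le C\int_0^{\tau_*}D\,d\tau+C\tau_*\|F\|_\infty .
$$
Together with (3.16), and after a last reduction of $\varepsilon_0$, we get
$$
\frac1{\tau_*}\int_0^{\tau_*}D\,d\tau\le C(\rho+1).
$$

On the other hand, $\hat r$ is bounded, so (3.5) and (3.4) give
$$
D\ge c\int_\Omega G\ge cK(1-m_0).
$$
This is a contradiction if $K$ is large in terms of $\Omega,s,\rho$ and $m_0$. The conditions imposed on $\varepsilon_0$ involve only $\Omega$ and $s$, and the proof is complete. ∎

Our first application concerns the uncontrolled system. Its first part supplies asymptotic compactness, which [3] obtains only for $a>1/2$.

**Corollary 3.2.** *Assume (A1)–(A3) with $u=0$ and $T=\infty$. For every $t_1>0$ and $\gamma<1+2\sigma$, the solution is bounded in $V_\gamma$ on $[t_1,\infty)$, uniformly over all $y_0$ allowed by (A3). As $t\to\infty$, $y(t)$ converges in $C(\overline\Omega)$ to a single stationary solution.*

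*Proof.* By (3.1), $f'$ is Lipschitz on the range of $y$ for $t\ge t_1/2$. For $0<\beta<2\sigma$, the operator norm of $L^{s+\beta/2}S(\tau)$ on $H$ is integrable at $\tau=0$. By Duhamel's formula, a bound for $y$ in $V_\gamma$ with $0\le\gamma\le1$ thus improves to a bound in $V_{\gamma+\beta}$ at slightly later times. Finitely many iterations prove the first claim. In the same way, (2.2) bounds $\|L^{\sigma/2}y(t)\|_\infty$, so the orbit is precompact in $C(\overline\Omega)$.

In particular $\mu\in L^\infty(1,\infty;V_s)$, and the energy $E(y):=\frac12\|L^{\sigma/2}y\|^2+\int_\Omega f(y)$ satisfies
$$
\frac d{dt}E(y)=-\|L^{s/2}\mu\|^2=-\|L^{-s/2}\partial_ty\|^2 .
$$
Hence $y(t_n)\to y_\infty$ in $C(\overline\Omega)\cap V_\sigma$ along some $t_n\to\infty$, where $y_\infty$ is stationary.

We now follow the method of Simon [18]. Let $\Pi$ be the projection onto $e_0,\dots,e_n$, where $\lambda_{n+1}^\sigma\ge2\kappa$, and let $\Pi':=I-\Pi$. Consider
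$$
w+L^{-\sigma}\Pi'f'(\xi+w)=0\qquad\text{in }\Pi'C(\overline\Omega),
$$
for $\xi\in\Pi H$ near $\Pi y_\infty$ and with the same mean. Its linearization at $y_\infty$ is the identity plus a compact operator, and it is injective because $f''\ge-\kappa$. So the equation has an analytic solution $w(\xi)$ near $\Pi'y_\infty$, and $e(\xi):=E(\xi+w(\xi))$ is analytic.

Let $\xi=\Pi y(t)$ and $z:=\Pi'y(t)-w(\xi)$. Then $(\mu,z)\ge\frac12\|L^{\sigma/2}z\|^2$. It follows that
$$
\|z\|_{V_\sigma}+|\nabla e(\xi)|\le C\|L^{s/2}\mu\|,\qquad |E(y)-e(\xi)|\le C\|z\|_{V_\sigma}^2 .
$$
Łojasiewicz's inequality for $e$ now gives some $\vartheta\in(0,1/2]$ such that
$$
|E(y)-E(y_\infty)|^{1-\vartheta}\le C\|L^{s/2}\mu\|
$$
while $y(t)$ is close to $y_\infty$ in $V_{-s}$. If $E(y(t))=E(y_\infty)$ at some time, the orbit is stationary from then on. Otherwise, while $y(t)$ is close to $y_\infty$,
$$
-\frac d{dt}\big(E(y)-E(y_\infty)\big)^\vartheta\ge c\,\|L^{-s/2}\partial_ty\| .
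$$
Started at a large $t_n$, the orbit therefore stays close to $y_\infty$ and has finite length in $V_{-s}$. Precompactness upgrades the convergence to $C(\overline\Omega)$. ∎

## 4 Analyticity of the control-to-state mapping

From now on $T<\infty$, and we assume (A1), (A2) and the following.

**(A4)** $y_0\in C(\overline\Omega)$ with $\|y_0\|_\infty<1$; $0<\rho_1<\rho$ with $|\operatorname{mean}y_0|+\rho T<1$; $y_\Omega\in H$; $y_Q\in L^2(Q)$; and $\alpha_1,\alpha_2,\alpha_3\ge0$.

Let $\mathcal U_\rho$ be the open ball of radius $\rho$ in $L^\infty(Q)$. Every $u\in\mathcal U_\rho$ satisfies (A3), with a common $m_0$. We denote the associated state by $\mathcal S(u)$.

**Theorem 4.1.** *There is $\delta_1>0$ such that*
$$
|\mathcal S(u)|\le1-\delta_1\quad\text{on }\overline Q,\qquad\text{for every }u\in\mathcal U_\rho. \tag{GB}
$$
*The map $\mathcal S:\mathcal U_\rho\to C(\overline Q)$ is real analytic. If $\bar y=\mathcal S(\bar u)$, then $\xi=D\mathcal S(\bar u)k$ is the unique mild solution of*
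$$
\partial_t\xi+L^a\xi+L^s\big(f''(\bar y)\xi\big)=k,\qquad \xi(0)=0. \tag{4.1}
$$

*Proof.* The contraction argument for (3.3) gives separation on a short time interval, uniformly in $u\in\mathcal U_\rho$. After that time we use (3.1). This proves (GB).

Write (3.3) as
$$
y-S(\cdot)y_0+\mathcal Vf'(y)-\mathcal Wu=0,
$$
where $\mathcal V$ and $\mathcal W$ are the time convolutions with $L^sS$ and $S$. By (2.2), both map $L^\infty(Q)$ boundedly into $C(\overline Q)$. The left-hand side is thus analytic for $y$ in the open unit ball of $C(\overline Q)$.

Its derivative in $y$ is $I+\mathcal Vf''(\bar y)$. In the norm $\sup_te^{-Nt}\|\cdot\|_\infty$, the operator $\mathcal Vf''(\bar y)$ has norm at most $CN^{-\sigma/a}$. So the derivative is invertible, and the analytic implicit function theorem gives the claim. ∎

## 5 Optimal controls and first-order conditions

**Theorem 5.1.** *Under (A1), (A2) and (A4), problem (CP) has a solution.*

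*Proof.* Let $u_n\to\bar u$ weakly star in $L^\infty(Q)$ along a minimizing sequence. Each Fourier coefficient of $\mathcal W(u_n-\bar u)$ tends to zero uniformly in time. The modes of index $j\ge j_0$ contribute at most $C\lambda_{j_0}^{-a}$ to its norm. Hence $\mathcal W(u_n-\bar u)\to0$ in $C([0,T];H)$.

By (GB), $f'$ is Lipschitz on the common range of all states. The weighted-norm estimate of Section 4, now in $H$, gives $\mathcal S(u_n)\to\mathcal S(\bar u)$ in $C([0,T];H)$. Weak lower semicontinuity of the control cost completes the proof. ∎

For $\bar y=\mathcal S(\bar u)$, put $g_1:=\alpha_1(\bar y(T)-y_\Omega)$ and $g_2:=\alpha_2(\bar y-y_Q)$. The adjoint system is
$$
-\partial_tp+L^ap+f''(\bar y)\,q=g_2,\qquad q=L^sp,\qquad p(T)=g_1. \tag{5.1}
$$

**Theorem 5.2.** *Under (A1), (A2) and (A4), system (5.1) has a unique mild solution with $p\in C([0,T];H)$ and $q\in L^1(0,T;H)$. If $\bar u$ solves (CP), then*
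$$
\int_Q(p+\alpha_3\bar u)(v-\bar u)\ge0\qquad\text{for all }v\in\mathcal U_{\rm ad}. \tag{5.2}
$$
*In particular, if $\alpha_3>0$, then $\bar u=\max\{-\rho_1,\min\{\rho_1,-p/\alpha_3\}\}$ a.e. in $Q$.*

*Proof.* The equation for $q$ is
$$
q(t)=L^sS(T-t)g_1+\int_t^TL^sS(t'-t)\big(g_2-f''(\bar y)q\big)(t')\,dt' .
$$
Since $s<a$ and $f''(\bar y)$ is bounded, the right-hand side is a contraction in $L^1(0,T;H)$ with an exponentially weighted norm. Duhamel's formula then defines $p$, and $L^sp=q$.

Let $\xi$ solve (4.1) with $k=v-\bar u$. Differentiate $(\xi,e_j)(p,e_j)$ in time, integrate over $(0,T)$, and sum over $j$. The terms $(f''(\bar y)\xi,q)$ and $(\xi,f''(\bar y)q)$ are integrable and cancel. We are left with
$$
(g_1,\xi(T))+\int_Qg_2\,\xi=\int_Qp\,k .
$$
By Theorem 4.1, the left side of (5.2) is therefore the derivative of $u\mapsto\mathcal J(\mathcal S(u),u)$ at $\bar u$ in the direction $v-\bar u$. It is nonnegative because $\mathcal U_{\rm ad}$ is convex and $\bar u$ is optimal. The projection formula is the pointwise form of (5.2). ∎
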